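\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Closed space curves with nowhere vanishing torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In~\cite{feld}, Feldman classified the closed curves in $\R^3$ with nowhere
vanishing curvature, up to deformation through such curves.
Little~\cite{l2} then treated curves whose torsion does not vanish either.
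After a reflection, we may take the torsion to be positive. Let us call a
smooth curve $c$ in $\R^3$ \emph{twisted} if
\[ \det(c',c'',c''')>0 , \]
i.~e. if its curvature $\kappa$ and torsion $\tau$ are everywhere positive.
Let $\cN$ be the space of twisted curves $\R/\mathbb{Z}\to\R^3$, with the
$C^\infty$ topology. The Frenet frame $(T,N,B)$ gives a map to a free loop
space
\begin{equation}
\cN\longrightarrow LSO(3).
\label{frenet}
\end{equation}
Little's theorem says that~(\ref{frenet}) is a bijection on path components.

The problem of finding the homotopy type of $\cN$ is not covered by convex
integration, since the defining inequality is not ample. On spheres, the
analogue of~(\ref{frenet}) is in fact far from an equivalence.
Little~\cite{l1} found an extra component in the space of closed locally convex
curves in $S^2$, and Saldanha~\cite{sal} found an extra sphere in every positive
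even dimension. Alves, Goulart and Saldanha~\cite{ags} showed that closed
twisted curves in $S^3$ also carry infinitely many extra spheres. For a general
Riemannian manifold of dimension at least $3$, Mostovoy and Sadykov~\cite{ms}
identified the space of based nondegenerate loops after inverting the
operation of adding a small twist. This stabilization erases all the extra
classes. As far as I know, it has remained open whether any such classes
occur in $\R^3$, even in the fundamental group.

We show here that there are none.

\begin{theor}
The map~(\ref{frenet}) is a weak homotopy equivalence. In particular, each of
the two components of $\cN$ is weakly equivalent to $SO(3)\times\Omega S^3$.
\label{main}
\end{theor}

Closed curves turn out to lie on the boundary of the range where such a
statement holds. Fix a positive orthonormal frame $(T_0,N_0,B_0)$. For
$x\in\R^3$, let $\cN(x)$ be the space of twisted arcs $c:[0,1]\to\R^3$ with
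$c(0)=0$, $c(1)=x$, and Frenet frame $(T_0,N_0,B_0)$ at both ends.

\begin{theor}
The Frenet map $\cN(x)\to\Omega SO(3)$ is a weak equivalence if and only if
$\langle x,B_0\rangle\leq 0$. If $\langle x,B_0\rangle>0$, then $\cN(x)$ is
weakly equivalent to
\begin{equation}
\ast\ \amalg\ (\Omega S^3\vee S^2\vee S^6\vee S^{10}\vee\cdots)\ \amalg\
(\Omega S^3\vee S^4\vee S^8\vee S^{12}\vee\cdots).
\label{wedge}
\end{equation}
\label{arcs}
\end{theor}

As in~\cite{l2}, we pass to a spherical image of the curve, and use Fenchel's
observation~\cite{fen} that closing up a space curve is a convex hull
condition. The binormal of a twisted curve is a locally convex curve in $S^2$,
and the binormals of closed curves are exactly those which are not
star-shaped. Saldanha showed that the extra spheres disappear when one removes
certain submanifolds of the space of locally convex curves, consisting of
the \emph{multiconvex} curves. We must remove the much larger set of all
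star-shaped curves, and the point is that this creates no new topology. In
Section~\ref{sphsec}, we shall reduce this to a question about plane curves.

In Section~\ref{planesec}, we shall answer that question. The locally convex
closed plane curves of rotation number $k\geq 2$ which are not star-shaped, with
given initial point and direction, form a space weakly equivalent to $S^{2k-3}$
(Theorem~\ref{plane}). This is the linking sphere of the multiconvex curves.
The proof replaces curves by polygons with $2k$ vertices, which are
treated in Section~\ref{polysec}.

Theorem~\ref{main} also determines the answer for the remaining simply
connected space form.

\begin{coro}
The space of closed twisted curves in a nonempty convex open subset of $\R^3$,
and the space of closed curves with positive curvature and torsion in
hyperbolic $3$-space, are weakly equivalent to $LSO(3)$.
\end{coro}

\begin{proof}
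Contracting homotheties about a point of the convex set preserve that set, and
eventually carry any compact family of curves into it. So the first statement
follows from Theorem~\ref{main}. In the Klein model, the hyperbolic connection
differs from the flat one by a term of the form $\omega(X)Y+\omega(Y)X$. Hence
the first three covariant derivatives of a curve are obtained from
$c',c'',c'''$ by a unipotent triangular matrix, and the second statement is a
case of the first.
\end{proof}

\noindent\textbf{Remark:} The reduction to plane curves is special to dimension
$3$. We make no claim about nondegenerate closed curves in $\R^n$ for $n\geq4$.

\section{The Spherical Story}
\label{sphsec}

A smooth curve $\beta:[0,1]\to S^2$ is \emph{locally convex} if
$\det(\beta,\beta',\beta'')>0$. Its frame is
\[ F_\beta=(\beta,\ \beta'/|\beta'|,\ \beta^*)\in SO(3),\qquad
\beta^*=\beta\times\beta'/|\beta'| . \]
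Let $\cL$ be the space of locally convex curves with
$F_\beta(0)=F_\beta(1)=I=(e_1,e_2,e_3)$. A curve $\beta\in\cL$ is
\emph{multiconvex} if there are $0=t_0<t_1<\cdots<t_k=1$, $k\geq1$, such that
$F_\beta(t_j)=I$ for all $j$, and each loop $\beta|_{[t_{j-1},t_j]}$ is convex
(equivalently, simple). Let $\cY\subset\cL$ be the open set of curves which are
not multiconvex. We shall use the following result.

\begin{theor}[Saldanha~\cite{sal}]
The map $\cY\to\Omega SO(3)$, $\beta\mapsto F_\beta$, is a weak equivalence.
The space $\cL$ is weakly equivalent to~(\ref{wedge}).
\label{sald}
\end{theor}

In~\cite{sal}, the first statement is phrased for the inclusion of $\cY$ in
the space of immersions with the same end frames, which is equivalent to
$\Omega SO(3)$ by Smale's theorem. The curves there lie in a Hilbert
completion of $\cL$. This does not affect the weak homotopy type of open
subsets, by the usual argument: one smooths a compact family and corrects the
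final frame by the implicit function theorem, as in the proof of
Theorem~\ref{main} below.

A \emph{center} of $\beta$ is a nonzero vector $P\in\R^3$ such that
\[ \det(\beta(t),\beta'(t),P)\geq0\quad\text{for all }t . \]
We say that $\beta$ is \emph{star-shaped} if it has a center.

\begin{lemma}
Let $\beta$ be locally convex with $F_\beta(0)=F_\beta(1)$, let $P$ be a center,
and put $f=\det(\beta,\beta',P)$. If $f(t_0)=0$, then $P$ is a positive multiple
of $\beta(t_0)$, $f'(t_0)=0$, and $f''(t_0)>0$.
\label{zeros}
\end{lemma}

\begin{proof}
At $t_0$ we may write $P=a\beta+b\beta'/|\beta'|$. Then
$f'(t_0)=\det(\beta,\beta'',P)$ is a positive multiple of $-b$. If $0<t_0<1$,
this gives $b=0$. If $t_0$ is an endpoint, then $f$ vanishes at both endpoints,
with the same $b$, and $f'(0)\geq0\geq f'(1)$ gives $b=0$ again. Now $a\neq0$ and
$f''(t_0)=a\det(\beta,\beta',\beta'')$, so $a>0$.
\end{proof}

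Define open subsets of $\cL$ by
\[ \cA=\{\beta\mid\beta\text{ has no center}\},\qquad
\cB=\{\beta\mid e_1\text{ is not a center of }\beta\}. \]
A convex loop lies to the left of each of its tangent great circles, so
$e_1=\beta(0)$ is a center of every multiconvex curve. Hence
$\cA\subset\cB\subset\cY$. The main step is the following result.

\begin{theor}
The inclusions $\cA\to\cB$ and $\cA\to\cY$ are weak equivalences.
\label{incl}
\end{theor}

We first deduce the theorems of the Introduction.

\begin{proof}[Proof of Theorem~\ref{arcs}]
Choose coordinates in which $(B_0,-N_0,T_0)=(e_1,e_2,e_3)$. By the Frenet
equations, the binormal $\beta=B$ of $c\in\cN(x)$ belongs to $\cL$, and
$F_\beta=(B,-N,T)$. Conversely, if $\beta\in\cL$ and $v$ is a smooth positive
function, then $c'=v\beta^*$ defines a twisted arc with binormal $\beta$. So
$\cN(x)$ is the space of pairs $(\beta,v)$ with $\int_0^1v\beta^*\,dt=x$. Put
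\[ K(\beta)=\Big\{\int_0^1v\beta^*\,dt\ \Big|\ v>0\Big\},\qquad
\cL(x)=\{\beta\in\cL\mid x\in K(\beta)\}. \]
The values of $\beta^*$ span $\R^3$. Therefore $K(\beta)$ is an open convex
cone, and the map $\cN(x)\to\cL(x)$ has local sections. Its fibres are convex,
so by a partition of unity it is a homotopy equivalence. The nonzero vectors
of the dual cone of $K(\beta)$ are the centers of $\beta$. Hence
\begin{equation}
K(\beta)=\{x\mid\langle x,P\rangle>0\text{ for every center }P\text{ of }\beta\}.
\label{cone}
\end{equation}
In particular, $x\in K(\beta)$ is an open condition on $(\beta,x)$.

The group $G$ of upper triangular matrices with positive diagonal acts on $\cL$
by $\beta\mapsto g\beta/|g\beta|$, and carries a center $P$ to $gP$. So $g$ maps
$\cL(x)$ homeomorphically to $\cL((g^{T})^{-1}x)$. Let $O$ be the orbit of $x$
under this action. It is either $\{0\}$, or the set of vectors whose first
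nonzero coordinate has a given position and sign. In each case $O$ is convex,
and the orbit map $G\to O$ has a continuous section. Consider
\[ E=\{(\beta,x')\in\cL\times O\mid x'\in K(\beta)\}\cong\cL(x)\times O . \]
The projection of $E$ to $\cL(O)=\{\beta\mid K(\beta)\cap O\neq\emptyset\}$ has
local sections and convex fibres. Hence the inclusion $\cL(x)\to\cL(O)$ is a
homotopy equivalence.

By separation of convex sets, $\beta\notin\cL(O)$ if and only if $\beta$ has a
center $P$ with $\langle x',P\rangle\leq0$ for all $x'\in O$. Taking $t=0$, every
center has $P_3\geq0$. By Lemma~\ref{zeros}, a center with $P_3=0$ is a
positive multiple of $e_1$. If $O$ is $\{0\}$ or the negative $e_3$-axis, every
center satisfies the condition, so $\cL(O)=\cA$. For the other orbits, the
condition forces $P_3=0$. So for these $\cL(O)=\cB$ when $x_1\leq0$, and
$\cL(O)=\cL$ when $x_1>0$.

Now $x_1=\langle x,B_0\rangle$, and $F_\beta$ differs from the Frenet frame of $c$
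by a constant rotation. The statement follows from Theorems~\ref{sald}
and~\ref{incl}. Note that~(\ref{wedge}) has three components, while
$\Omega SO(3)$ has two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cN_0\subset\cN(0)$ consist of the arcs which close up smoothly. Using rigid
motions, we have $\cN\cong\R^3\times SO(3)\times\cN_0$, compatibly with
$LSO(3)\cong SO(3)\times\Omega SO(3)$. By Theorem~\ref{arcs}, it suffices to
show that $\cN_0\to\cN(0)$ is a weak equivalence.

A twisted arc with given initial point and frame is the same as a triple
$w=(|c'|,\kappa|c'|,\tau|c'|)$ of smooth positive functions on $[0,1]$. Let
$e(w)\in\R^3\rtimes SO(3)$ be its final point and frame. Then $\cN(0)$ is a level
set of $e$, and $\cN_0$ is the part where $w$ extends smoothly and periodically.
The map $e$ is a submersion, already for variations compactly supported in
$(0,1)$. Indeed, varying the first or the third function at time $t$ inserts an
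infinitesimal translation along, or rotation about, the tangent line at $c(t)$.
These span the Lie algebra, since the vectors $T(t)$ span $\R^3$.

Consider a map $(D^n,S^{n-1})\to(\cN(0),\cN_0)$. By compactness, there is one
finite-dimensional space $V$ of such variations along which $e$ is a
submersion at every member of the family. Let $\chi:[0,1]\to[0,1]$ be smooth,
equal to $1$ near the endpoints, and supported within distance $\delta$ of them.
The path
\[ (1-u\chi)\,w+u\chi\cdot(1,1,1),\qquad 0\leq u\leq1, \]
ends at a periodic triple, and stays periodic if $w$ is periodic. It changes $e$
and its derivative along $V$ by $O(\delta)$. For small $\delta$, the implicit
function theorem restores the value of $e$ by a small correction in $V$, which
is continuous in all parameters and zero for $u=0$. This deforms the
given map of pairs into $\cN_0$.
\end{proof}

We turn to Theorem~\ref{incl}. Let $\cP\subset\cL$ be the set of curves lying in
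the open hemisphere about $e_1$. Families of star-shaped curves, together with
their neighbors, can be moved into $\cP$.

\begin{lemma}
Let $f:D^n\to\cL$ be continuous, and let $K=f^{-1}(\cL\setminus\cA)$. There are
a compact neighborhood $U$ of $K$ and a homotopy $f_u:U\to\cL$,
$0\leq u\leq1$, with $f_0=f|_U$ and $f_1(U)\subset\cP$, such that membership of
$f_u(s)$ in each of $\cA$, $\cB$, $\cY$ is independent of $u$.
\label{hemi}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{incl}]
Let $\cO$ be $\cB$ or $\cY$, and let $f:(D^n,S^{n-1})\to(\cO,\cA)$ be a map,
$n\geq0$. We must deform $f$ into $\cA$ relative to $S^{n-1}$. The set $K$ of
Lemma~\ref{hemi} is compact and misses $S^{n-1}$, so we may assume that $U$
misses $S^{n-1}$ as well. Choose a compact polyhedral neighborhood $L$ of $K$ in
the interior of $U$. Choose also a function $\lambda:D^n\to[0,1]$ equal to $1$ on
$L$ and supported in the interior of $U$. Replacing $f(s)$ by $f_{\lambda(s)}(s)$,
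we may assume that $f(L)\subset\cP$. This does not change $K$.

Now $f$ restricts to a map of pairs
\[ (L,\partial L)\to(\cO\cap\cP,\ \cA\cap\cP), \]
where $\partial L$ is the frontier of $L$. By Theorem~\ref{plane} below, the
inclusion $\cA\cap\cP\to\cO\cap\cP$ is a weak equivalence. So $f|_L$ can be deformed
into $\cA$ relative to $\partial L$. Outside $L$, the map $f$ already takes
values in $\cA$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hemi}]
We first choose an approximate center. Consider the following open condition
on a pair $(\beta,P)\in\cL\times\R^3$:
\begin{equation}
\text{for every }t,\quad \det(\beta(t),\beta'(t),P)>0\quad\text{or}\quad
\langle\beta(t),P\rangle>0 .
\label{approx}
\end{equation}
By Lemma~\ref{zeros}, it holds when $P$ is a center of $\beta$. For $s\in K$, let
$Z(s)$ be the set of centers of $\beta=f(s)$ normalized by
$\int_0^1\det(\beta,\beta',P)\,dt=1$. It is nonempty and convex, and the graph of
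$Z$ in $K\times\R^3$ is compact. Cellina's approximate selection
theorem~\cite{cel} says that in this situation, every neighborhood of the graph
contains the graph of a continuous map $K\to\R^3$. Extend such a map by Tietze's
theorem and normalize it. We obtain a compact neighborhood $U$ of $K$ and a
continuous map $P:U\to S^2$ such that $(f(s),P(s))$ satisfies~(\ref{approx}) for
all $s\in U$.

Fix $s$, and write $\beta=f(s)$, $P=P(s)$. In positive orthonormal coordinates
with third axis $P$, each point of $S^2\setminus\{\pm P\}$ is a positive multiple
of a unique vector $(\cos\varphi,\sin\varphi,h)$. We put $h(\pm P)=\pm\infty$.
By~(\ref{approx}) and compactness, there are $\epsilon,R>0$, independent of $s$,
such that $h\geq-R$ along $\beta$, and $h>\epsilon$ at every time when
$\det(\beta,\beta',P)\leq0$.

Choose a smooth convex function $H:\R\to(0,\infty)$ with $H'>0$ and $H(h)=h$ for
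$h\geq\epsilon$. Then $H-hH'\geq0$. This is clear for $h\leq0$, and for $h>0$ it
follows from $H\geq h$ and $H'\leq1$. Put
\[ H_u(h)=(1-u)h+uH(h),\qquad 0\leq u\leq u_1, \]
where $u_1<1$ is so close to $1$ that $H_{u_1}(-R)>0$. Each $H_u$ is a convex
increasing diffeomorphism of $\R$ with $H_u-hH_u'\geq0$. Let $\Phi_u$ be the
homeomorphism of $S^2$ which fixes $\pm P$ and sends $(\varphi,h)$ to
$(\varphi,H_u(h))$. It depends only on $u$ and $P$. It is the identity on the cap
$h\geq\epsilon$, and a diffeomorphism away from $-P$.

We claim that $\beta_u=\Phi_u\circ\beta$ is locally convex. There is nothing to
check where $h>\epsilon$. At any other time $\det(\beta,\beta',P)>0$, so $\varphi$ is
increasing and may be used as a local parameter. Local convexity then means
$h+h_{\varphi\varphi}>0$, and we have
\[ H_u(h)+\big(H_u(h)\big)_{\varphi\varphi}
=H_u'\cdot(h+h_{\varphi\varphi})+H_u''\cdot h_\varphi^2+(H_u-hH_u')>0 . \]
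This proves the claim. Also $F_{\beta_u}(0)=F_{\beta_u}(1)$, and $\beta_{u_1}$ lies
in the open hemisphere about $P$.

Next, let $p\in S^2$ and $p_u=\Phi_u(p)$. We claim that $p_u$ is a center of
$\beta_u$ either for all $u$ or for none. The set of such $u$ is closed. Suppose
it contains $u_0$, and put $g_u=\det(\beta_u,\beta_u',p_u)$. By Lemma~\ref{zeros},
$g_{u_0}$ has finitely many zeros $t_i$, and $\beta_{u_0}(t_i)=p_{u_0}$,
$g_{u_0}''(t_i)>0$. Since $\Phi_{u_0}$ is injective, $\beta_u(t_i)=p_u$ for all
$u$, so that $g_u(t_i)=g_u'(t_i)=0$. For $u$ near $u_0$, the function $g_u$ is
therefore convex and nonnegative on fixed neighborhoods of the $t_i$, and it
is positive elsewhere. So the set is open, which proves the claim.

Thus neither the existence of a center of $\beta_u$, nor the condition that
$\beta_u(0)$ be a center, depends on $u$. Moreover, $\Phi_u$ preserves
coincidences of frames along the curve, and preserves simplicity of loops.
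Hence $F_{\beta_u}(0)^{-1}\beta_u$ is a path in $\cL$ along which membership in
$\cA$, $\cB$ and $\cY$ does not change.

This path ends at a curve in the open hemisphere about
$P'=F_{\beta_{u_1}}(0)^{-1}P$. In particular $P'_1>0$. The unipotent upper
triangular map
\[ g(y_1,y_2,y_3)=(\langle y,P'\rangle/P'_1,\ y_2,\ y_3) \]
carries that curve into $\cP$. We finish the homotopy by acting with the linear
path from $I$ to $g$ in $G$, which preserves $\cA$, $\cB$ and $\cY$. All the
constructions are continuous in $s\in U$.
\end{proof}

\section{The Planar Story}
\label{planesec}

Central projection $\beta\mapsto q=(\beta_2+i\beta_3)/\beta_1$ identifies $\cP$ with
the space of positively curved arcs in $\C$ which begin and end at $0$, in the
direction of the positive real axis. Such an arc has a rotation number
$k\geq1$, and may be parametrized by its tangent angle $\theta\in[0,2\pi k]$. Then
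\[ q(\theta)=\int_0^\theta\rho(\varphi)e^{i\varphi}\,d\varphi , \]
where $\rho$ is the radius of curvature. Let $\cC_k$ be the convex set of smooth
positive functions $\rho$ on $[0,2\pi k]$ with $q(2\pi k)=0$. The part of $\cP$ with
rotation number $k$ is the product of $\cC_k$ and a convex set of
parametrizations. We write $\cA_k\subset\cB_k\subset\cY_k$ for the subsets of
$\cC_k$ corresponding to $\cA$, $\cB$ and $\cY$.

\begin{theor}
The map
\[ \rho\longmapsto\big(q(2\pi),q(4\pi),\ldots,q(2\pi(k-1))\big) \]
restricts to a weak equivalence from each of $\cA_k$, $\cB_k$, $\cY_k$ to
$\C^{k-1}\setminus\{0\}$. Consequently, the inclusions
$\cA\cap\cP\to\cB\cap\cP\to\cY\cap\cP$ are weak equivalences.
\label{plane}
\end{theor}

For $k=1$ all four spaces in the first statement are empty, so we assume
$k\geq2$. Let us describe the three subsets. A locally convex plane loop is
convex exactly when its rotation number is $1$. So $\rho$ is multiconvex if and
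only if $q(2\pi j)=0$ for all $j$.

Write $\det(z,w)=\im(\overline{z}w)$, and consider the support function
\begin{equation}
y_\rho(\theta)=\det(q(\theta),e^{i\theta})
=\int_0^\theta\sin(\theta-\varphi)\rho(\varphi)\,d\varphi .
\label{support}
\end{equation}
A nonzero vector $(\lambda,p)\in\R\times\C$ is a center if and only if
$\lambda y_\rho(\theta)\geq\det(p,e^{i\theta})$ for all $\theta$. The integral of
$y_\rho$ is the length of the curve, and the integral of the right hand side is
$0$. So $\lambda\geq0$, and $\lambda=0$ would force $p=0$. We may therefore take
$\lambda=1$.

Accordingly, we call $p\in\C$ a \emph{center} of a continuous function $y$ on
$[0,2\pi k]$ if
\[ y(\theta)\geq\det(p,e^{i\theta})\quad\text{for all }\theta . \]
Then $\rho\in\cA_k$ when $y_\rho$ has no center, and $\rho\in\cB_k$ when $0$ is not a
center of $y_\rho$. The centers of $y$ form a closed set, on which
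$|p|\leq\max y$. Hence both conditions on $y$ are open in the supremum norm.
Both are preserved when $y$ is decreased.

We now record only the points where the tangent is horizontal. Let $X$ be the
space of \emph{zigzag polygons}, i.~e. sequences $z=(z_0,\ldots,z_{2k})$ in $\C$
such that
\[ z_0=z_{2k}=0,\qquad(-1)^n\im(z_{n+1}-z_n)>0\quad(0\leq n<2k) . \]
There is a map $\Pi:\cC_k\to X$ given by $z_n=q(n\pi)$. For $z\in X$, let
$\theta_n\in(n\pi,(n+1)\pi)$ be the argument of $z_{n+1}-z_n$, and put
$\theta_{-1}=0$, $\theta_{2k}=2\pi k$. The support function of $z$ is the continuous
function
\[ y_z(\theta)=\det(z_n,e^{i\theta}),\qquad\theta_{n-1}\leq\theta\leq\theta_n . \]
It is given by the integral in~(\ref{support}), with $\rho\,d\varphi$ replaced by
point masses $|z_{n+1}-z_n|$ at the $\theta_n$. A center of $z$ means a center of
$y_z$. Define open subsets of $X$ by
\begin{equation*}
\begin{split}
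X_{\cA}&=\{z\mid z\text{ has no center}\},\\
X_{\cB}&=\{z\mid 0\text{ is not a center of }z\},\\
X_{\cY}&=\{z\mid z_{2j}\neq0\text{ for some }j\}.
\end{split}
\end{equation*}
Theorem~\ref{plane} is an immediate consequence of the following two statements.

\begin{lemma}
The map $\Pi$ restricts to weak equivalences $\cA_k\to X_{\cA}$,
$\cB_k\to X_{\cB}$ and $\cY_k\to X_{\cY}$.
\label{topoly}
\end{lemma}

\begin{prop}
The map $z\mapsto(z_2,z_4,\ldots,z_{2k-2})$ restricts to a weak equivalence from
each of $X_{\cA}$, $X_{\cB}$, $X_{\cY}$ to $\C^{k-1}\setminus\{0\}$.
\label{poly}
\end{prop}

We prove the lemma now, and the proposition in the next section.

\begin{proof}[Proof of Lemma~\ref{topoly}]
Let $z=\Pi(\rho)$. Then
\[ y_\rho(\theta)-y_z(\theta)=
\begin{cases}
\int_{n\pi}^{\theta}\sin(\theta-\varphi)\rho(\varphi)\,d\varphi,
& n\pi\leq\theta\leq\theta_n,\\[1mm]
\int_{\theta}^{(n+1)\pi}\sin(\varphi-\theta)\rho(\varphi)\,d\varphi,
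& \theta_n\leq\theta\leq(n+1)\pi .
\end{cases} \]
Both integrands are nonnegative, so
\begin{equation}
y_{\Pi(\rho)}\leq y_\rho .
\label{below}
\end{equation}
In particular, the three restrictions are well defined.

Next we construct sections of $\Pi$ for which~(\ref{below}) is nearly an equality.
Let $\psi_\delta\geq0$ be an even smooth function supported in $(-\delta,\delta)$, with
$\int\psi_\delta(\theta)\cos\theta\,d\theta=1$. For $z$ in a given compact subset of
$X$ and small $\delta>0$, we can write
\[ z_{n+1}-z_n-2i(-1)^n\delta=r_ne^{i\theta_n'},\qquad r_n>0,\quad
n\pi+\delta<\theta_n'<(n+1)\pi-\delta . \]
Define $\sigma(z)\in\cC_k$ by
\[ \sigma(z)(\theta)=\delta+\sum_nr_n\psi_\delta(\theta-\theta_n') . \]
Then $\sigma$ is continuous and $\Pi\sigma(z)=z$. By~(\ref{support}), $y_{\sigma(z)}$
tends to $y_z$ as $\delta\to0$, uniformly in $\theta$ and $z$.

Let $f:S^{n-1}\to\cA_k$, and let $g:D^n\to X_{\cA}$ extend $\Pi f$. By compactness
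and openness, there is an $\epsilon>0$ such that none of the functions
$y_{f(s)}+\epsilon$ and $y_{g(s)}+\epsilon$ has a center. Choose $\sigma$ on $g(D^n)$ with
$y_{\sigma(z)}\leq y_z+\epsilon$. Then $\sigma g$ is a lift of $g$ to $\cA_k$. For
$s\in S^{n-1}$, consider the path
\[ \rho_u=(1-u)f(s)+u\,\sigma g(s) \]
in the fibre of $\Pi$ over $g(s)$. By~(\ref{below}), it satisfies
$y_{\rho_u}\leq y_{f(s)}+\epsilon$, so it stays in $\cA_k$. Thus $g$ has a lift whose
restriction to $S^{n-1}$ is fibrewise homotopic to $f$. Since this holds for all
$n\geq0$, the map $\cA_k\to X_{\cA}$ is a weak equivalence.

The same argument applies to $\cB_k$, considering only the center $0$. For
$\cY_k=\Pi^{-1}(X_{\cY})$, it applies with no estimate needed.
\end{proof}

\section{A Deformation for Zigzag Polygons}
\label{polysec}

The points $n\pi$ and $\theta_n$ divide $[0,2\pi k]$ into intervals of length less
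than $\pi$. On each of them, $y_z(\theta)-\det(p,e^{i\theta})$ is a linear combination
of $\cos\theta$ and $\sin\theta$, so it is nonnegative if it is nonnegative at both
ends. Write
\[ A_j=z_{2j},\qquad Q_j=z_{2j+1},\qquad j\in\mathbb{Z}/k . \]
We find that $p$ is a center of $z$ if and only if the following holds for
every $j$:
\begin{equation}
\begin{split}
&\max(\im A_j,\im A_{j+1})\leq\im p\leq\im Q_j,\\
&\det(A_j-p,Q_j-p)\geq0,\qquad\det(Q_j-p,A_{j+1}-p)\geq0 .
\end{split}
\label{turn}
\end{equation}
We refer to imaginary parts as heights, and put $m_j=\max(\im A_j,\im A_{j+1})$.
Once the even vertices $A_j$ are given, the odd vertices $Q_j$ vary independently
in the open half-planes $D_j=\{Q\mid\im Q>m_j\}$. Note that
\begin{equation}
\text{if $p$ is a center and $\im A_j=\im p$, then $A_j=p$.}
\label{tie}
\end{equation}
Indeed, $A_j-p$ is then real, and both $Q_{j-1}$ and $Q_j$ are strictly higher than
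$p$. So the two determinant conditions involving $A_j$ give $A_j-p\geq0$ and
$A_j-p\leq0$.

Let $X'\subset X$ be the open set of polygons for which no even vertex is a
center. If all the $A_j$ are $0$, then $0$ is a center by~(\ref{turn}). Hence
\[ X_{\cA}\subset X'\subset X_{\cB}\subset X_{\cY} . \]

\begin{lemma}
The inclusion $X_{\cA}\to X'$ is a weak equivalence.
\label{flatten}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{poly}]
Given Lemma~\ref{flatten}, it suffices to treat $X'$, $X_{\cB}$ and $X_{\cY}$. Each of
these is an open subset of $(\C^{k-1}\setminus\{0\})\times\C^k$, so its projection
to the first factor is a Serre microfibration. A Serre microfibration with
weakly contractible fibres is a weak equivalence
(Weiss~\cite[Lemma~2.2]{weiss}). So we fix even vertices $A_j$, not all equal,
and show that the fibres are contractible.

The fibre of $X_{\cY}$ is the convex set $\prod_jD_j$. The fibre of $X'$ or $X_{\cB}$
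is obtained from it by deleting the polygons which have certain even vertices
as centers. Suppose that something is deleted. By~(\ref{turn}) and~(\ref{tie}),
the center in question is the unique highest point $p$ of the set
$\{A_0,\ldots,A_{k-1}\}$. Since~(\ref{turn}) involves one odd vertex at a time, the
fibre has the form
\begin{equation}
\prod_jD_j\ \setminus\ \prod_jW_j ,
\label{fibre}
\end{equation}
where $W_j\subset D_j$ is defined by~(\ref{turn}) for this $p$.

Choose an index $l$ with $A_l=p\neq A_{l+1}$. Then $A_{l+1}$ is strictly lower than
$p$, and
\[ D_l\setminus W_l=\{Q\mid\im Q>\im p,\ \det(Q-p,A_{l+1}-p)<0\} \]
is a nonempty convex sector. Choose a point $Q^*$ in it, and move $Q_l$ linearly to
$Q^*$, keeping the other vertices fixed. This stays in~(\ref{fibre}): either $Q_l$
begins outside $W_l$ and remains so, or some other $Q_j$ is outside $W_j$. It ends
in the convex subset of~(\ref{fibre}) where $Q_l=Q^*$. So~(\ref{fibre}) is
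contractible.
\end{proof}

It remains to remove the centers which are not even vertices. This is done by
a deformation which makes no reference to the position of the center.

\begin{proof}[Proof of Lemma~\ref{flatten}]
For $z\in X$, put
\[ a_j=\det(Q_j-A_j,\ A_{j+1}-Q_j) . \]
Suppose that $a_j>0$, so that the triangle $A_jQ_jA_{j+1}$ is positively oriented.
The determinant conditions in~(\ref{turn}) then say that
\[ p=Q_j+\lambda(A_j-Q_j)+\mu(A_{j+1}-Q_j),\qquad\lambda,\mu\geq0 . \]
For such a point, $\im p\geq m_j$ implies $\lambda+\mu\leq1$. Hence, when $a_j>0$,
the solutions of~(\ref{turn}) for the index $j$ are exactly the points of this
triangle of height at least $m_j$.

We now flatten these triangles. Let $Q_j^\flat$ be the point of height $m_j$ on the
segment from $(A_j+A_{j+1})/2$ to $Q_j$. For $u\in[0,\infty)$, define $z(u)\in X$ by
keeping the even vertices and replacing each $Q_j$ by
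\[ Q_j(u)=Q_j^\flat+e^{-u\max(a_j,0)}\,(Q_j-Q_j^\flat) . \]
Here $a_j$ and $Q_j^\flat$ are computed from the original polygon $z$. The polygon
$z(u)$ is continuous in $(z,u)$. If $a_j\leq0$, the vertex $Q_j$ does not move. If
$a_j>0$, the triangles $A_jQ_j(u)A_{j+1}$ are positively oriented and decrease with
$u$. Therefore the compact set $Z_u$ of centers of $z(u)$ decreases with $u$. In
particular, the deformation preserves both $X'$ and $X_{\cA}$.

We claim that for $z\in X'$, the set $Z_u$ is empty for large $u$. If not, there is a
point $p$ in all the $Z_u$. By~(\ref{tie}) and the definition of $X'$, it is strictly
higher than every $A_j$. If some $a_j$ were positive, then $\im Q_j(u)$ would tend
to $m_j<\im p$, contradicting~(\ref{turn}). So $a_j\leq0$ for all $j$.

Translate the polygon so that $p=0$. Expanding $a_j$ and using~(\ref{turn}), we get
\begin{equation}
\det(A_j,A_{j+1})\ \geq\ \det(A_j,Q_j)+\det(Q_j,A_{j+1})\ \geq\ 0
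\label{cyclic}
\end{equation}
for every $j\in\mathbb{Z}/k$. All the $A_j$ lie in the open lower half-plane,
and~(\ref{cyclic}) says that their arguments in $(\pi,2\pi)$ are nondecreasing
around the cycle. So the arguments are equal, and every determinant
in~(\ref{cyclic}) vanishes. Thus all the vertices lie on one line through $p$.

Let $p'$ be a highest even vertex. For $p'$ the determinants in~(\ref{turn}) vanish,
and $\im A_j\leq\im p'<\im p\leq\im Q_j$ for all $j$. So $p'$ is a center of $z$. This
contradicts $z\in X'$, and proves the claim.

The open sets $\{z\in X'\mid z(u)\in X_{\cA}\}$ therefore increase with $u$ and cover
$X'$. Hence every map $(D^n,S^{n-1})\to(X',X_{\cA})$ is carried into $X_{\cA}$ in
finite time, through maps of pairs.
\end{proof}

\end{document}
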